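\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calj}{{\mathcal J}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbd}{{\mathbb D}}
\newcommand{\bbbp}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\db}{\bar\partial}
\newcommand{\lr}{\mathbin{\lrcorner}}

\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ob}{ob}
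\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{sit}[definition]{}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Semiregularity for Sub-Hodge Structures]
{The Atiyah-Chern Character of a Family yields a Semiregularity Map
for Sub-Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this paper is to extend the semiregularity theorem for
coherent modules from Hodge classes to sub-Hodge structures of any
level, that is, to the setting of the generalized Hodge conjecture.
For a coherent module $\calf$ on a manifold $X_0$, Buchweitz and
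Flenner \cite{BF1} defined maps
$$
\tau^{i,q}\colon \Ext^i(\calf,\calf)\longrightarrow
\HH^{i+q}(X_0,\Omega^q_{X_0}),\qquad
x\longmapsto \tr\big((-\at\calf)^q\,x\big)/q!\,,
$$
and showed that $\tau^2=(\tau^{2,q})_q$ relates the obstruction to
deforming $\calf$ to the Hodge type of its Chern character. We replace
the single module by a family over a compact manifold $Y$. The
manifold $Y$ is deformed too, and it may be obstructed.

In the first part we construct a semiregularity map for such a family.
We prove that, over every small extension, it sends the obstruction to
deforming the family to the obstruction to preserving the sub-Hodge
structures defined by its Chern character (\ref{key}). A dimension
estimate and a smoothness criterion follow (\ref{main}), and so does
the variational generalized Hodge conjecture for semiregular families
(\ref{ghc}). When $Y$ is a point one recovers \cite[Theorem 6.2]{BF1}
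and, for compact K\"ahler manifolds and without supports,
\cite[Theorem 4.4]{BF1}, in the stronger form that is due to Pridham
\cite{Pri} in the algebraic case.

In the second part we apply this to compact components of moduli
spaces and Douady spaces. On a smooth component, injectivity of
$\tau^2$ can be replaced by the weaker condition that for a general
member and every $x\neq 0$ in its obstruction space
$$
\tau^{k+2}(x\,v_1\cdots v_k)\neq 0\quad
\text{for some $k\ge0$ and some tangent vectors $v_1,\dots,v_k$.}
$$
The component then deforms precisely where certain sub-Hodge
structures keep their Hodge coniveau (\ref{smooth}). This covers
families for which the obstruction space is nonzero while $\tau^2$
vanishes identically. The last section gives an estimate for moduli
spaces with arbitrary singularities. The existence results all need a
semiregularity hypothesis; we do not prove the variational generalized
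Hodge conjecture in general.

\section{Chern Character and Sub-Hodge Structures}

\begin{sit}\label{setup}
A compact manifold is of {\em class $\calc$} if it is bimeromorphic to
a K\"ahler manifold. Throughout, $X\to\Sigma$ is a proper smooth
morphism onto a germ of a complex space, not necessarily reduced. Its
fibre $X_0$ is connected, of dimension $n$ and of class $\calc$. We
fix a second manifold $Y$ of class $\calc$, possibly disconnected, and
a coherent module $\calf$ on $W=Y\times X_0$. Powers of $2\pi i$ are
suppressed.

The letters $A,B$ denote local artinian $\calo_\Sigma$-algebras with
residue field $\bbbc$. A {\em small extension} is a surjection
$A\to B$ whose kernel $I$ satisfies $\fm_AI=0$.

We use Deligne's theorem \cite[\S5]{Del} in the following form. If
$Z_A$ is a deformation of a manifold $Z$ of class $\calc$, then its
relative Hodge spectral sequence degenerates at $E_1$, and the terms
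are free over $A$ and compatible with base change. Thus the Hodge
filtration $F_A^\bullet$ of
$\HH^m_{dR}(Z_A/A)=\HH^m(Z,\bbbc)\otimes A$ consists of direct
summands that lift the Hodge filtration $F^\bullet$ of $Z$. For
$X\to\Sigma$ it comes from subbundles of
$\HH^m(X_0,\bbbc)\otimes\calo_\Sigma$.
\end{sit}

\begin{sit}\label{type}
A {\em type} is a pair $t=(k,P)$ consisting of an integer $k\geq0$ and
a set $P$ of nonnegative integers. It determines a Hodge structure of
weight $k$,
$$
H=\bigoplus_{p\in P}\HH^{k+2(n-p)}(X_0,\bbbc),\qquad
F^jH=\bigoplus_{p\in P}F^{j+n-p}\HH^{k+2(n-p)}(X_0,\bbbc),
$$
and a morphism of Hodge structures
$$
\gamma\colon H\longrightarrow \HH^k(Y,\bbbc),\qquad
(\alpha_p)\longmapsto\sum_{p\in P}\int_{X_0}\ch_p(\calf)\wedge\alpha_p\,.
$$
Let $K=\ker\gamma$. As $\gamma$ is strict, $\gr^jK$ is the kernel of
$\gr^jH\to\HH^{k-j}(Y,\Omega^j_Y)$. If $P=\{p\}$, then $K$ is the
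annihilator of the sub-Hodge structure
$$
\ch_p(\calf)/\HH_k(Y,\bbbc)\ \subseteq\ \HH^{2p-k}(X_0,\bbbc)
$$
obtained by integrating $\ch_p(\calf)$ over $k$-cycles in $Y$. For
$k=0$ and $Y$ connected, it is spanned by one Hodge class. For $k=1$
it is the Hodge structure of the Abel-Jacobi image of the family.
\end{sit}

\begin{sit}\label{persist}
We say that $K$ {\em persists over $A$} if, for each $j$, every
element of $K\cap F^jH$ lifts to $(K\otimes A)\cap F^j_AH$. With $r_j$
the rank of $\gamma$ on $F^jH$, this is equivalent to the vanishing of
the minors of size $r_j+1$ of
$$
\gamma\colon F^j_AH\longrightarrow\HH^k(Y,\bbbc)\otimes A\,.
$$
The condition thus defines a closed subspace
$\Sigma_t\subseteq\Sigma$, whose points are the $s$ for which $K$ is
still a sub-Hodge structure on $X_s$. No deformation of $Y$ enters the
definition. If $Y$ is a point and $k=0$, then $\Sigma_t$ is the Hodge
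locus of the classes $\ch_p(\calf)$, $p\in P$.

The question we address is whether the pair $(Y,\calf)$ deforms over
$\Sigma_t$.
\end{sit}

\begin{sit}
For $Y$ a point this is the problem of Bloch \cite{Bloch} and of
Buchweitz and Flenner \cite{BF1,BF2}. Pridham \cite{Pri} identified
the image of every obstruction under $\tau^2$ in the algebraic
setting. Bandiera, Lepri and Manetti \cite{BLM} gave another proof for
a fixed projective manifold, and Perry \cite{Per} obtained twisted,
equivariant and noncommutative semiregularity theorems. All of these
concern the Chern character of a single object.

Sub-Hodge structures were brought into the subject by Ran
\cite{Ran1,Ran2}, for submanifolds and maps of manifolds. The work
closest to ours is that of Clemens. In \cite[Theorem 13.1]{Cl1} he
pairs the curvilinear obstructions of a family of submanifolds with
ambient cohomology to produce forms on the parameter space. In
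\cite{Cl3} he applies this to the variational generalized Hodge
conjecture for smooth curves on certain threefolds with trivial
canonical bundle. Our (\ref{yoneda}) carries that idea over to
coherent modules and to all small extensions.

The method combines the formal Kuranishi calculus of \cite{Cl1,Man}
with Chern-Weil forms, whose use for semiregularity we take from
\cite{BLM}. If $Y$ is already known to lift, algebraically, then
(\ref{key}) can be deduced from Pridham's theorem on the product. Here
the lifting of $Y$ is part of what has to be proved.
\end{sit}

\section{Deformations of Families of Modules}

\begin{sit}
A {\em deformation of $(Y,\calf)$ over $A$} consists of a deformation
$Y_A$ of $Y$ and an $A$-flat coherent module $\calf_A$ on
$W_A=Y_A\times_AX_A$ that lifts $\calf$. Let $T^1$ be the space of
first order deformations with $X_0$ fixed. It fits into an exact
sequence
$$
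\HH^0(Y,\Theta_Y)\to\Ext^1_W(\calf,\calf)\to T^1\to
\HH^1(Y,\Theta_Y)\to\Ext^2_W(\calf,\calf).
$$
By \cite{Sch} there is a formally semi-universal deformation over
$\Sigma$. To describe the obstructions we use differential forms.
\end{sit}

\begin{sit}\label{ideal}
Let $\cala$ denote the $C^\infty$-forms on a complex manifold $Z$, as
a sheaf or globally, and let $F^j\cala=\cala^{\ge j,\bullet}$. A form
$\kappa\in\cala^{0,i}(\Theta_Z)$ acts by contraction as a derivation
$\kappa\lr$ of degree $i-1$. Signs are chosen so that
$(\db\kappa)\lr$ is the graded commutator $[\db,\kappa\lr\,]$.

For $\varphi\in\cala^{0,1}(\Theta_Z)\otimes\fm_A$ let
$\calj\subseteq\cala\otimes A$ be the ideal generated by the forms
$\lambda-\varphi\lr\lambda$, $\lambda\in\cala^{1,0}$. Its power
$\calj^j$, understood as the unit ideal for $j\le0$, is the image of
$F^j\cala\otimes A$ under the automorphism $\exp(-\varphi\lr\,)$. The
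{\em leading term} $\beta^\circ\in\cala^{j,\bullet}$ of
$\beta\in\calj^j$ is the component of holomorphic degree $j$ of
$\beta$ modulo $\fm_A$.

Call $\varphi$ {\em integrable} if $d\calj\subseteq\calj$. By
Kodaira-Spencer theory the functions $g$ with $dg\in\calj$ then form
the structure sheaf of a deformation $Z_A$, and every deformation
arises in this way. The quotient
$\bar\cala_A=(\cala\otimes A)/\calj\cong\cala^{0,\bullet}\otimes A$ is
the Dolbeault resolution of $\calo_{Z_A}$, and $\calj^j$ is a fine
resolution of $\Omega^{\ge j}_{Z_A/A}$. For $Z$ of class $\calc$,
Deligne's theorem therefore gives:
\begin{enumerate}
\item[(D1)] An exact form in $\calj^j$ has a primitive in $\calj^j$.
\item[(D2)] Every class in $\HH^\bullet(Z,\Omega^j_Z)$ is represented
by the leading term of a closed form in $\calj^j$.
\end{enumerate}

Now let $A\to B$ be a small extension, and suppose only that $\varphi$
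is integrable modulo $I$. Then
$d(\lambda-\varphi\lr\lambda)\equiv\kappa\lr\lambda$ modulo $\calj$
for a unique $\kappa\in\cala^{0,2}(\Theta_Z)\otimes I$. The
description of $\calj^j$ above and the Leibniz rule give
\begin{equation}\label{leibniz}
\calj^j\cap(\cala\otimes I)=F^j\cala\otimes I,\qquad
d\beta\equiv\kappa\lr\beta^\circ \bmod\calj^j\quad
\text{for }\beta\in\calj^j.
\end{equation}
Applying this to $d^2(\lambda-\varphi\lr\lambda)=0$ shows that
$\db\kappa=0$.
\end{sit}

Global locally free resolutions of $\calf$ need not exist. The
following result takes their place.

\begin{theorem}\label{block}
{\em (Block \cite{Block}; Bismut-Shen-Wei \cite[Chapters 5, 6]{BSW})}
There are a bounded graded $C^\infty$ vector bundle $E$ on $W$, a
differential $D$ of total degree one that makes $\cala^{0,\bullet}(E)$
a differential graded $(\cala^{0,\bullet},\db)$-module, and a
quasi-isomorphism of such modules
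$$
u\colon\cala^{0,\bullet}(E)\longrightarrow
\calg=\cala^{0,\bullet}\otimes_{\calo_W}\calf\,.
$$
Locally, $(\cala^{0,\bullet}(E),D)$ is isomorphic to the Dolbeault
complex of a bounded complex of holomorphic vector bundles. \qed
\end{theorem}

\begin{sit}\label{datum}
Fix $(E,D,u)$ and a $(1,0)$-connection $\nabla$ on $E$ that preserves
the grading. Let $\fg$ be the complex of global sections of
$\cala^{0,\bullet}(\End E)$, graded by total degree, with differential
$[D,\ ]$. By the local statement in (\ref{block}), composition with
$u$ is a quasi-isomorphism from $\fg$ to
$\Hom(\cala^{0,\bullet}(E),\calg)$, and
$\HH^i(\fg)=\Ext^i_W(\calf,\calf)$. The trace is induced by the
supertrace $\str$. Since $\nabla$ splits the Atiyah sequence of the
underlying graded module,
$$
\rho=[D,\nabla]\in\cala^{1,\bullet}(\End E)
$$
represents the Atiyah class, up to a conventional sign.

Given $A$, choose an integrable $\varphi_X$ on $X_0$ that describes
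$X_A$; over quotients of $A$ use its reduction. To a pair
$$
(\varphi,a)\in\big(\cala_Y^{0,1}(\Theta_Y)\oplus\fg^1\big)\otimes\fm_A
$$
attach the ideals $\calj_Y$, $\calj_X$ and $\calj$ defined by
$\varphi$ on $Y$, by $\varphi_X$ on $X_0$ and by $\varphi+\varphi_X$
on $W$. Attach also the superconnection $\bbbd=D+\nabla+a$ and its
curvature $R=\bbbd^2$. Modulo $\fm_A$ one has $R=\rho+\nabla^2$. The
pair is {\em integrable} if $\varphi$ is integrable and $R\equiv0$
modulo $\calj$.
\end{sit}

\begin{proposition}\label{model}
An integrable pair defines a deformation of $(Y,\calf)$ over $A$, and
every deformation is isomorphic to one of this form.
\end{proposition}

\begin{proof}
Fix an integrable $\varphi$. Then $\bbbd$ induces an operator $D_A$ on
$\bar\cala_A(E)$ whose square is $R$ modulo $\calj$. As $a$ varies,
$D_A$ runs through all lifts of $D$ of degree one that satisfy the
Leibniz rule. If $D_A^2=0$, we have a bounded complex of $A$-flat
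$\calo_{W_A}$-modules whose reduction resolves $\calf$. Its cohomology
is therefore concentrated in degree zero, where it is an $A$-flat
coherent lift of $\calf$.

Conversely, given $\calf_A$, put
$\calg_A=\bar\cala_A\otimes_{\calo_{W_A}}\calf_A$. Smooth functions
are flat over holomorphic ones \cite{Mal}, so $\bar\cala_A$ is flat
over $\calo_{W_A}$ by the fibrewise criterion. Hence $\calg_A$ is an
$A$-flat resolution of $\calf_A$ that lifts $\calg$. It suffices to
lift $D$ to a differential $D_A$ and $u$ to a chain map $u_A$ into
$\calg_A$, since $u_A$ is then a quasi-isomorphism.

Suppose that this has been done over $B$, for a small extension
$A\to B$, and choose arbitrary lifts to $A$. The defects $o=D_A^2$ and
$v=\db u_A-u_AD_A$ have coefficients in $I$, and they satisfy
$[D,o]=0$ and $\db v+vD=-uo$. Composition with $u$ being a
quasi-isomorphism, $o$ is exact, and we can change $D_A$ so that
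$o=0$. Then $v$ is closed, so $v=ub+(\db u'-u'D)$ with
$b\in\fg^1\otimes I$ closed. The pair $(D_A+b,\,u_A-u')$ has no
defects.
\end{proof}

\begin{sit}\label{obstruction}
Consider the complex
$$
L^i=\cala_Y^{0,i}(\Theta_Y)\oplus\fg^i,\qquad
\delta(\kappa,o)=\big(-\db\kappa,\ [D,o]+\kappa\lr\rho\big),
$$
and put $T^2=\HH^2(L)$. There is an exact sequence
$$
\HH^1(Y,\Theta_Y)\to\Ext^2_W(\calf,\calf)\to T^2\to
\HH^2(Y,\Theta_Y)\to\Ext^3_W(\calf,\calf).
$$
Let $A\to B$ be a small extension. Represent a deformation over $B$ by
an integrable pair, and lift it to a pair $(\varphi,a)$ over $A$. Let
$\kappa$ be as in (\ref{ideal}); it lives on $Y$ because $\varphi_X$
is integrable. Write
$$
R=R'+o,\qquad R'\equiv0\bmod\calj,\quad o\in\fg^2\otimes I.
$$
The leading term of $R'$ is $\rho$. By \eqref{leibniz}, the Bianchi
identity $[\bbbd,R]=0$ reads $\kappa\lr\rho+[D,o]=0$ modulo $\calj$.
Thus $(\kappa,o)$ is a cocycle, and we put
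$$
\ob=[(\kappa,o)]\in T^2\otimes I.
$$
If $(\psi,b)\in L^1\otimes I$ is added to $(\varphi,a)$, then $\kappa$
becomes $\kappa-\db\psi$, the curvature changes by $[D,b]$ modulo the
new ideal, and $R'\equiv\psi\lr\rho$ modulo that ideal. So
$(\kappa,o)$ changes by $\delta(\psi,b)$. Consequently, {\em if $\ob$
vanishes modulo a subspace $I'\subseteq I$, then the deformation
extends to $A/I'$.} What we prove about $\ob$ holds for every choice
of the representing pair.
\end{sit}

\begin{sit}\label{usual}
If $Y$ is a point, then $\ob=[D_A^2]$ is, up to sign, the usual
obstruction of \cite[IV.3.1]{Ill}. Indeed, the latter is the extension
class of $\calf_B\otimes^{\mathbb L}_AB$ truncated to degrees $-1$ and
$0$. With $C=\bar\cala_A(E)$, the complex $C\oplus IC[1]$ with
differential $(e,e')\mapsto(D_Ae+e',-oe-De')$ resolves $\calf_B$. Its
reduction modulo $I$ has extension class $\pm[o]$. The natural map
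from $\calf_B\otimes^{\mathbb L}_AB$ to this reduction is the identity
on $\calh^0=\calf_B$ and on $\calh^{-1}=\calf\otimes I$.
\end{sit}

\section{The Semiregularity Map of a Family}

\begin{sit}
For any pair $(\varphi,a)$ and any $o\in\fg$ put
$$
c_p=\frac{(-1)^p}{p!}\str(R^p),\qquad
c_p^\circ=\frac{(-1)^p}{p!}\str(\rho^p),\qquad
w_p(o)=\frac{(-1)^p}{(p-1)!}\str(o\,\rho^{p-1}),
$$
with $w_0=0$. By Chern-Weil theory $c_p$ is a closed $2p$-form whose
class does not depend on $a$, so it represents
$\ch_p(\calf)\otimes1$. From $[D,\rho]=0$ and the cyclicity of the
supertrace one gets
\begin{equation}\label{chain}
w_p\big([D,o]+\kappa\lr\rho\big)=\db w_p(o)+\kappa\lr c_p^\circ\,.
\end{equation}
In the situation of (\ref{obstruction}), expand $(R'+o)^p$. Terms that
contain $o$ twice vanish, and in those that contain it once $R'$ can
be replaced by $\rho+\nabla^2$. As
$F^p\cala\otimes I\subseteq\calj^p$, this gives
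\begin{equation}\label{chern}
c_p\equiv w_p(o)\bmod\calj^p.
\end{equation}
\end{sit}

\begin{sit}\label{sigma}
Let $T^2_0\subseteq T^2$ consist of the classes whose image in
$\HH^2(Y,\Theta_Y)$ acts by contraction as zero on the Hodge
cohomology of $Y$. For a type $t=(k,P)$ we define the {\em
semiregularity map}
$$
\sigma_t\colon T^2_0\longrightarrow
\prod_{j\ge1}\Hom\big(\gr^jK,\ \HH^{k-j+1}(Y,\Omega^{j-1}_Y)\big).
$$
Represent $x\in T^2_0$ by a cocycle $(\kappa,o)$, and
$\alpha\in\gr^jK$ by $\db$-closed forms $\alpha_p$ of holomorphic
degree $j+n-p$. By (\ref{type}) there is
$\beta\in\cala_Y^{j,k-j-1}$ with
$$
\db\beta=\sum_{p\in P}\int_{X_0}c_p^\circ\wedge\alpha_p\,.
$$
Then $\sigma_t(x)(\alpha)$ is defined as the Dolbeault class of
\begin{equation}\label{z}
z=\sum_{p\in P}\int_{X_0}w_p(o)\wedge\alpha_p\ -\ \kappa\lr\beta\,.
\end{equation}

This is well defined. By \eqref{chain}, $\db$ of the sum in \eqref{z}
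equals $-\kappa\lr\db\beta=\db(\kappa\lr\beta)$, so $z$ is closed.
Changing $\beta$ by a $\db$-closed form does not change the class,
because $x\in T^2_0$. If $\alpha_p$ is changed by $\db\mu$, we may
change $\beta$ by $\int c_p^\circ\wedge\mu$, and $z$ changes by
$\db\int w_p(o)\wedge\mu$. Finally, if $(\kappa,o)=\delta(\psi,b)$,
then \eqref{chain} gives
$z=\db\big(\sum_p\int w_p(b)\wedge\alpha_p+\psi\lr\beta\big)$.

On the image of $\Ext^2_W(\calf,\calf)$ one can take $\kappa=0$, and
$w_p(o)$ represents $\pm\tau^{2,p-1}(o)$. In particular, if $Y$ is a
point and $k=0$, Serre duality identifies $\sigma_t$ with
$(\pm\tau^{2,p-1})_{p\in P}$. The term $\kappa\lr\beta$ accounts for
the obstruction to deforming $Y$ itself.
\end{sit}

\begin{theorem}\label{key}
Let $A\to B$ be a small extension and let $\ob$ be the obstruction of
a deformation of $(Y,\calf)$ over $B$. Then $\ob\in T^2_0\otimes I$.

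Let $t=(k,P)$ be a type, let $j\ge1$, and let $\alpha\in F^j_AH$
satisfy $\gamma(\alpha)\equiv0$ modulo $I$. Denote by
$\alpha^\circ\in\gr^jK$ the class of its reduction modulo $\fm_A$.
Then $\gamma(\alpha)$ lies in $F^{j-1}\HH^k(Y,\bbbc)\otimes I$, and
$$
\gamma(\alpha)\bmod F^j\ =\ \sigma_t(\ob)(\alpha^\circ)
\qquad\text{in }\HH^{k-j+1}(Y,\Omega_Y^{j-1})\otimes I.
$$
\end{theorem}

\begin{proof}
The first assertion is Kodaira's principle \cite{Cl1,Man}; here is the
argument. By (D2), a class in $\HH^\bullet(Y,\Omega^j_Y)$ is
represented by the leading term of some $\beta\in\calj_Y^j$ that is
closed modulo $I$. By \eqref{leibniz}, $d\beta$ lies in
$F^{j-1}\cala_Y\otimes I$, and its component of holomorphic degree
$j-1$ is $\kappa\lr\beta^\circ$. Its de Rham class is zero. As the
Hodge spectral sequence of $Y$ degenerates, $\kappa\lr\beta^\circ$ is
$\db$-exact.

For the second assertion represent $\alpha$ by closed forms
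$\alpha_p\in\calj_X^{j+n-p}$. The class $\gamma(\alpha)$ is
represented by
$$
\eta=\sum_{p\in P}\int_{X_0}c_p\wedge\alpha_p\,.
$$
The ideal $\calj$ is generated by $\calj_Y$ and $\calj_X$, and
$\calj_X^{n+1}=0$. Hence $\calj^{j+n}$ is contained in the ideal
generated by $\calj^j_Y$, and integration over $X_0$ maps it into
$\calj_Y^j$. Together with \eqref{chern} this shows that
\begin{equation}\label{eta}
\eta\equiv\sum_{p\in P}\int_{X_0}w_p(o)\wedge\alpha_p^\circ
\mod\calj_Y^j\,.
\end{equation}
In particular, the reduction $\eta_B$ of $\eta$ modulo $I$ lies in
$\calj^j_Y$. Its leading term is
$\sum_p\int c_p^\circ\wedge\alpha_p^\circ$, and it is exact by
hypothesis. Over $B$ the structure on $Y$ is integrable, so (D1)
provides a primitive of $\eta_B$ in $\calj_Y^j$. Lift this primitive
to a form $\beta\in\calj_Y^j$ over $A$. Then
$\db\beta^\circ=\sum_p\int c_p^\circ\wedge\alpha_p^\circ$, so
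$\beta^\circ$ can be used to form the representative $z$ of
$\sigma_t(\ob)(\alpha^\circ)$ in \eqref{z}.

The closed form $\eta-d\beta$ has coefficients in $I$ and represents
$\gamma(\alpha)$. By \eqref{eta} and the second formula in
\eqref{leibniz}, it is congruent to $z$ modulo $\calj_Y^j$. By the
first formula it is then congruent to $z$ modulo
$F^j\cala_Y\otimes I$. Since $z$ has holomorphic degree $j-1$, the
theorem follows.
\end{proof}

\begin{corollary}\label{annihilate}
Let $t$ be a type.
\begin{enumerate}
\item If $(Y,\calf)$ has a deformation over $A$, then $K$ persists
over $A$.
\item If $K$ persists over $A$, then $\sigma_t(\ob)=0$ for every small
extension $A\to B$ and every deformation over $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (2), lift a given class in $\gr^jK$ to an element
$\alpha\in F^j_AH$ with $\gamma(\alpha)=0$ and apply (\ref{key}).

For (1), choose a small extension $A\to B$ and assume by induction
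that $K$ persists over $B$. An element of $K\cap F^jH$ then lifts to
some $\alpha\in F^j_AH$ with $\gamma(\alpha)\equiv0$ modulo $I$. By
(\ref{model}) there is an integrable pair over $A$, and its reduction
has $\ob=0$. So $\gamma(\alpha)\in F^j\HH^k(Y,\bbbc)\otimes I$, by
(\ref{key}) if $j\ge1$ and trivially otherwise. It also lies in
$\gamma(H)\otimes A$. By strictness it equals $\gamma(\alpha')$ for
some $\alpha'\in F^jH\otimes I\subseteq F^j_AH$, and $\alpha-\alpha'$
is the required lift.
\end{proof}

\section{Yoneda Products and Coniveau}

In this section $\calf$ is flat over $Y$. We show that the component
$j=k+1$ of the semiregularity map can then be computed on the
individual modules $\calf_y$.

\begin{sit}\label{coniveau}
For $k,q\geq0$ put $p=k+q+1$ and
$$
V_{k,q}=\ch_p(\calf)/\HH_k(Y,\bbbc)\ \subseteq\
F^{q+1}\HH^{k+2q+2}(X_0,\bbbc).
$$
This is a sub-Hodge structure of Hodge coniveau at least $q+1$. For a
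set $Q$ of such pairs $(k,q)$, the {\em coniveau locus}
$\Sigma^Q\subseteq\Sigma$ is the closed subspace defined by the
conditions
$$
V_{k,q}\otimes A\subseteq F_A^{q+1},\qquad (k,q)\in Q.
$$
For the type $t=(k,\{p\})$, the submodule $F_A^{k+1}H$ is the
annihilator of $F_A^{q+1}$ under Poincar\'e duality. The condition for
$(k,q)$ is therefore equivalent to $\gamma(F_A^{k+1}H)=0$. Note that
$F^{k+1}H\subseteq K$, and that
$$
\gr^{k+1}K=\HH^{n-k-q-2}(X_0,\Omega^{n-q}_{X_0})
$$
is Serre dual to the target of $\tau^{k+2,q}$.

By flatness and the local statement in (\ref{block}), the restriction
of $(E,D)$ to $\{y\}\times X_0$ resolves $\calf_y$. Terms
$\kappa\lr\rho$ with $\kappa$ of positive degree restrict to zero. So
$(\kappa,o)\mapsto o|_{\{y\}\times X_0}$ induces a map
$$
T^2\longrightarrow\Ext^2_{X_0}(\calf_y,\calf_y),\qquad x\longmapsto x_y\,.
$$
We denote a tangent vector $v\in T_yY$ and its Kodaira-Spencer class
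in $\Ext^1(\calf_y,\calf_y)$ by the same letter.
\end{sit}

\begin{proposition}\label{pointwise}
Let $t=(k,\{k+q+1\})$, $x\in T^2_0$ and $\alpha\in\gr^{k+1}K$. The
value of the holomorphic $k$-form $\sigma_t(x)(\alpha)$ on
$v_1,\dots,v_k\in T_yY$ is
$$
\pm\int_{X_0}\tau^{k+2,q}(x_y\,v_1\cdots v_k)\wedge\alpha\,.
$$
\end{proposition}

\begin{proof}
For reasons of degree $\beta=0$ in \eqref{z}, and
$z=\int w_p(o)\wedge\alpha$ is of type $(k,0)$. Let $y_i$ be
coordinates at $y$. In evaluating $z$ at $y$ we may discard all terms
that contain some $d\bar y_i$. Then $o$ becomes a cocycle for $x_y$,
and $\rho$ becomes a sum of cocycles $\rho'+\rho''$ according to the
splitting of $\Omega^1_W$. Here $\rho'$ represents $\at(\calf_y)$, and
$\rho''=\sum dy_i\,\rho_i$ represents the Kodaira-Spencer map, both up
to sign. The integral depends only on the cohomology classes of these
cocycles.

By naturality the Atiyah class commutes with Yoneda products. So, in
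cohomology, the part of $\rho^{p-1}/(p-1)!$ of degree $k$ in the
$dy_i$ is
$$
\frac{(\rho'')^k}{k!}\cdot\frac{(\rho')^q}{q!}\,.
$$
The Yoneda square of $v\in T_yY$ is the obstruction to extending $v$
to second order, and it vanishes because $Y$ is smooth. Thus the $v_i$
anticommute, and $(\rho'')^k/k!$ takes the value $\pm v_1\cdots v_k$.
\end{proof}

\begin{theorem}\label{yoneda}
Let $(Y_B,\calf_B)$ be a deformation of the flat family $(Y,\calf)$,
and let $Q$ be a set of pairs $(k,q)$.
\begin{enumerate}
\item The morphism $\Spec B\to\Sigma$ factors through $\Sigma^Q$.
\item Let $A\to B$ be a small extension of
$\calo_{\Sigma^Q}$-algebras. Through each $y\in Y$ there is a
$B$-point $y_B$ of $Y_B$ such that the obstruction
$x\in\Ext^2(\calf_y,\calf_y)\otimes I$ to extending $y_B^*\calf_B$ to
$X_A$ satisfies
$$
\tau^{k+2,q}(x\,v_1\cdots v_k)=0\qquad
\text{for all }(k,q)\in Q,\ v_i\in T_yY.
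$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t=(k,\{k+q+1\})$. By (\ref{annihilate}), every element of
$F^{k+1}H$ lifts to an element of $F^{k+1}_BH$ killed by $\gamma$.
These lifts generate $F^{k+1}_BH$, which proves (1).

For (2), use a pair $(\varphi,a)$ as in (\ref{obstruction}).
Evaluation of functions at $y$ defines a $B$-point $y_B$. The
restriction of the pair to $\{y\}\times X_0$ defines over $B$ a flat
deformation of $\calf_y$. The restriction map from $y_B^*\calf_B$ to
this deformation is the identity modulo $\fm_B$, hence an isomorphism.
So $x=\pm\ob_y$ by (\ref{usual}). By hypothesis
$\gamma(F_A^{k+1}H)=0$, and (\ref{key}) shows that $\sigma_t(\ob)$
vanishes on $\gr^{k+1}K$. Now apply (\ref{pointwise}) and Serre
duality.
\end{proof}

\section{Applications to Deformation Theory}

We return to an arbitrary coherent module $\calf$ on $Y\times X_0$.
For a set $J$ of types put $\Sigma_J=\bigcap_{t\in J}\Sigma_t$ and
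$\sigma_J=(\sigma_t)_{t\in J}$.

\begin{theorem}\label{main}
The base $S$ of a formally semi-universal deformation of $(Y,\calf)$
maps into $\Sigma_J$, and
$$
\hat\calo_S\cong
\hat\calo_{\Sigma_J}[[x_1,\dots,x_d]]/(g_1,\dots,g_e),\qquad
d=\dim T^1,\quad e=\dim\ker\sigma_J\,.
$$
In particular,
$$
\dim S\ \geq\ \dim\Sigma_J+\dim T^1-\dim\ker\sigma_J\,.
$$
If $\sigma_J$ is injective, then $S$ is smooth over $\Sigma_J$.
\end{theorem}

\begin{proof}
By (\ref{annihilate})(1), $\hat\calo_S$ is an algebra over
$\hat\calo_{\Sigma_J}$. Write it as $\Lambda/\fa$, where
$\Lambda=\hat\calo_{\Sigma_J}[[x_1,\dots,x_d]]$ has the same relative
tangent space $T^1$. Let $\fm$ be the maximal ideal of $\Lambda$, and
choose $\nu\ge2$ with $\fa\cap\fm^\nu\subseteq\fm\fa$. Then
$$
A=\Lambda/(\fm\fa+\fm^\nu)\longrightarrow B=\Lambda/(\fa+\fm^\nu)
$$
is a small extension with kernel $I=\fa/\fm\fa$. By
(\ref{annihilate})(2), the obstruction of the semi-universal family
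lies in $\ker\sigma_J\otimes I$. Hence it vanishes modulo a subspace
$I'\subseteq I$ of dimension at most $e$, and the family extends to
$A/I'$.

Versality gives a lift $\hat\calo_S\to A/I'$ of the projection onto
$B$. The lift is surjective, since $A/I'$ and $B$ have the same
relative cotangent space. It kills $\fm^\nu$, so it factors through
$B$. Comparing lengths gives $I'=I$. By Nakayama's lemma $\fa$ is
generated by $e$ elements.
\end{proof}

Recall that a subspace of the cohomology of a projective manifold has
{\em geometric coniveau} at least $c$ if it vanishes outside a
subvariety of codimension at least $c$. Every such subspace lies in
the Gysin image of a map from a projective manifold $Y$ of dimension
$n-c$. Taking the structure sheaf of the graph, we see that this image
is as in (\ref{type}), with $\dim\supp\calf=n-c$. The next result is
thus the variational generalized Hodge conjecture for semiregular
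families.

\begin{corollary}\label{ghc}
If $\sigma_J$ is injective, then $(Y,\calf)$ extends to a flat
analytic family $(Y_s,\calf_s)$ over $\Sigma_J$. If $s\in\Sigma_J$ is
near $0$ and $X_s$ is projective, then the parallel transport of
$\ch_p(\calf)/\HH_k(Y,\bbbc)$ to $X_s$ has geometric coniveau at least
$n-\dim\supp\calf$. If $Y_s$ is also projective, it has geometric
coniveau at least $p-k$.
\end{corollary}

\begin{proof}
The module $\calf$ has a convergent versal deformation in the product
of $X\to\Sigma$ with the Kuranishi family of $Y$ \cite{ST,BK}. By
(\ref{main}) its base has a formal section over $\Sigma_J$, and by
Artin's approximation theorem \cite{Art} it has a convergent one.

The Chern character is locally constant in flat families, so the
transported subspace is $\ch_p(\calf_s)/\HH_k(Y_s,\bbbc)$. It vanishes
outside the projection of $\supp\calf_s$, whose dimension is at most
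$\dim\supp\calf$ by semicontinuity. If $Y_s$ is projective, then by
the Lefschetz theorem $\HH_k(Y_s,\bbbc)$ is carried by a submanifold
$Y'$ of dimension at most $k$. On $Y'\times X_s$ the class
$\ch_p(\calf_s)$ is that of a cycle of codimension $p$, whose
projection to $X_s$ has codimension at least $p-k$.
\end{proof}

\begin{sit}\label{moduli}
For complete families the hypothesis can be tested on a general
member. Let $\calm\to\Sigma$ and the module $\cale$ on
$\calm\times_\Sigma X$ be one of the following.
\begin{enumerate}
\item[(a)] $\calm$ is the relative Douady space, and $\cale$ is the
structure sheaf of the universal subspace.
\item[(b)] $\calm$ is a separated open subspace of the relative moduli
space of simple modules, and $\cale$ is quasi-universal: locally on
$\calm$ it is a sum of $r\geq 1$ copies of a universal module. Such an
$\cale$ exists for stable sheaves in a projective family
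\cite[4.6]{HL}.
\end{enumerate}
Let $M$ be a compact connected component of the fibre of $\calm$ over
$0$. A point $y\in M$ corresponds to a module $\calf_y$, which is a
structure sheaf $\calo_Z$ in case (a). Its obstruction space $T^2_y$
is $T^2_{Z/X_0}$ in case (a) and $\Ext^2(\calf_y,\calf_y)$ in case
(b). In case (a), products are formed in
$\Ext^\bullet(\calo_Z,\calo_Z)$ by means of the forgetful maps of
\cite[3.1]{BF1}, which carry obstructions to obstructions \cite{BF2}.

Suppose that $M$ is smooth. We call $y$ {\em $Q$-semiregular} if for
every nonzero $x\in T^2_y$ there are $(k,q)\in Q$ and
$v_1,\dots,v_k\in T_yM$ with
$$
\tau^{k+2,q}(x\,v_1\cdots v_k)\neq0\,.
$$
For $Q=\{(0,q)\mid q\ge0\}$ this is semiregularity in the sense of
\cite{BF1}. The locus $\Sigma^Q$ is formed with the restriction of
$\cale$ to $M\times X_0$.
\end{sit}

\begin{theorem}\label{smooth}
Assume that $M$ is smooth and of class $\calc$, and that the points of
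a nonempty open subset $U\subseteq M$ are $Q$-semiregular. For a
morphism of germs $\Sigma'\to\Sigma$, the space
$\calm\times_\Sigma\Sigma'$ is smooth over $\Sigma'$ along $M$ if and
only if $\Sigma'\to\Sigma$ factors through $\Sigma^Q$.

If moreover $X\to\Sigma$ is projective and $\calm$ is the Hilbert
scheme or a moduli space of stable sheaves, then each $V_{k,q}$ has
geometric coniveau at least $q+1$ on $X_s$ for all $s\in\Sigma^Q$ near
$0$.
\end{theorem}

\begin{proof}
Both conditions can be tested on infinitesimal neighbourhoods, so let
$\Sigma'=\Spec A$. Write $\calm_A$ for the part of the base change
supported on $M$. If $\calm_A$ is smooth over $A$, apply
(\ref{yoneda})(1) with $Y=M$.

Conversely, let $A$ be an $\calo_{\Sigma^Q}$-algebra, and choose a
small extension $A\to B$ with $\dim I=1$. By induction $\calm_B$ is
smooth over $B$, so (\ref{yoneda})(2) applies to it. In case (b),
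passing from $\calf_y$ to $\calf_y^{\oplus r}$ only multiplies the
traces by $r$. For $y\in U$ it follows that the obstruction of $y_B$
in $T^2_y\otimes I$ vanishes. Hence $\calm_A$ has an $A$-point through
every $y\in U$.

Locally $\calm_B\cong\Delta\times\Spec B$ for a polydisc
$\Delta\subseteq M$. Lifting the coordinates embeds this part of
$\calm_A$ into $\Delta\times\Spec A$, with ideal $\fb\otimes I$ for a
coherent ideal $\fb\subseteq\calo_\Delta$. An $A$-point through $y$
exists only if $\fb$ vanishes at $y$. If $\Delta$ meets $U$, the
identity theorem gives $\fb=0$. Then there are $A$-points through all
of $\Delta$, and we may add $\Delta$ to $U$ in this last argument. As
$M$ is connected, $\calm_A$ is smooth everywhere.

In the projective case $M$ thus deforms over $\Sigma^Q$ to projective
manifolds $M_s$ that carry $\cale$. The argument at the end of the
proof of (\ref{ghc}) gives the last assertion.
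\end{proof}

\begin{sit}\label{CY}
Suppose that $\omega_{X_0}$ is trivial and $n\ge2$, and take
$Q=\{(n-2,0)\}$ in case (b). The map $\tau^{n,0}$ is the trace. By
Serre duality, $y$ is $Q$-semiregular if and only if
$$
\Lambda^{n-2}\Ext^1(\calf_y,\calf_y)\longrightarrow
\Ext^{n-2}(\calf_y,\calf_y)
$$
is surjective. If this holds on a nonempty open set, then $M$ deforms
smoothly exactly where the holomorphic $n$-form pairs to zero with
$V_{n-2,0}\subseteq\HH^n(X_0,\bbbc)$.

For $n=2$ this is the familiar theorem of Mukai on $K3$ and abelian
surfaces. For $n=3$ the surjectivity is again automatic, and one
obtains a counterpart for modules of \cite{Cl3}. By contrast, on a
threefold with $\HH^2(X_0,\calo_{X_0})=0$ the whole target of $\tau^2$
is zero. In every dimension the condition holds when the Yoneda
algebra is generated in degree one.
\end{sit}

\begin{sit}\label{severi}
Let $X_0$ be arbitrary of dimension $n\geq2$, and keep
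$Q=\{(n-2,0)\}$. In case (a), let $y$ be a smooth connected curve $C$
with normal bundle $\caln$. Then $T_yM=\HH^0(C,\caln)$ and
$T^2_y=\HH^1(C,\caln)$. The local Ext algebra of $\calo_C$ is
$\Lambda^\bullet\caln$, and the local-global spectral sequence is
multiplicative. Hence $x\,v_1\cdots v_{n-2}$ is, up to sign, the
exterior product in $\HH^1(C,\det\caln)=\Ext^n(\calo_C,\calo_C)$.
Serre duality on $X_0$ and on $C$ shows that $C$ is $Q$-semiregular if
and only if
$$
\Lambda^{n-2}\HH^0(C,\caln)\otimes\HH^0(X_0,\omega_{X_0})
\longrightarrow\HH^0(C,\Lambda^{n-2}\caln\otimes\omega_{X_0})
$$
is surjective. For $n=2$ this is Severi's original definition of a
semiregular curve.

For a rational curve with
$\caln\cong\calo^{n-2}\oplus\calo(-m)$, $m\ge2$, the condition says
just that $\HH^0(X_0,\omega_{X_0})\to\HH^0(C,\omega_{X_0}|_C)$ is
onto. Here $T^2_y$ has dimension $m-1$, whereas Bloch's map is zero as
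soon as $X_0$ has no holomorphic $2$-forms.
\end{sit}

\begin{sit}
In (\ref{smooth}) one cannot replace $\Sigma^Q$ by the Hodge locus of
the Chern character, and one cannot drop compactness. Let $X_0$ be a
Calabi-Yau threefold with $\HH^2(X_0,\calo_{X_0})=0$ that contains a
$\bbbp^1$-bundle $Z$ over a curve $M$ of genus $g>0$. An example with
$g=3$ is the resolution of a general octic in $\bbbp(1,1,2,2,2)$. Let
$\Sigma$ be the Kuranishi space of $X_0$.

The fibres of $Z$ have normal bundle $\calo\oplus\calo(-2)$. So $M$ is
a smooth component of the Douady space, and its points are
$Q$-semiregular by (\ref{severi}). The Gysin map
$\HH^1(Z,\bbbc)\to\HH^3(X_0,\bbbc)$ has image $V_{1,0}$. It is
injective, because restricting back to $Z$ gives the product with a
class of degree $-2$ on the fibres. Contraction with the $3$-form
identifies $\HH^1(X_0,\Theta_{X_0})$ with
$\HH^1(X_0,\Omega^2_{X_0})$, so the tangent space of $\Sigma^Q$ has
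codimension $g$ in that of $\Sigma$. By (\ref{smooth}) and its proof,
no disc in $M$ deforms smoothly over all of $\Sigma$. Yet the Chern
character of a fibre stays Hodge on all of $\Sigma$, and a disc
carries no first homology.
\end{sit}

\section{Singular Moduli Spaces}

\begin{sit}\label{singular}
Consider case (b) of (\ref{moduli}), and let the compact component $M$
have arbitrary singularities, nilpotents included. We only ask that
the functorial resolution $Y\to M_{\rm red}$ be of class $\calc$. This
resolution is an isomorphism over the smooth locus and commutes with
smooth morphisms \cite[Chapter 3]{Kol}. Hence local flows on
$M_{\rm red}$, and so vector fields, lift uniquely to $Y$. We form
$\Sigma^Q$ with the pullback of $\cale$ to $Y\times X_0$.

The relative $\Ext^2$-sheaves of the local universal modules glue to a
coherent sheaf $\calo b$ on $M$. A section $s$ of it has values
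$s(y)\in\Ext^2(\calf_y,\calf_y)$. Let
$N^Q\subseteq\HH^0(M,\calo b)$ be the space of sections with
$$
\tau^{k+2,q}\big(s(y)\,v_1\cdots v_k\big)=0
$$
for all smooth points $y$ of $M_{\rm red}$, all
$v_i\in T_yM_{\rm red}$ and all $(k,q)\in Q$. The role of smoothness
is now played by {\em local triviality}: locally on $M$, the space
$\calm_A$ is $A$-isomorphic to $M\times\Spec A$ by a map that induces
the identity on $M$.
\end{sit}

\begin{theorem}\label{loctriv}
There are $e=\dim N^Q$ elements
$g_1,\dots,g_e\in\hat\calo_{\Sigma^Q}$ such that $\calm_A$ is locally
trivial if and only if $\hat\calo_\Sigma\to A$ factors through
$\hat\calo_{\Sigma^Q}/(g_1,\dots,g_e)$. In particular, for every
$y\in M$,
$$
\dim_y\calm\ \geq\ \dim\Sigma^Q+\dim_yM-\dim N^Q.
$$
\end{theorem}

\begin{proof}
Let $A\to B$ be a small extension with $\calm_B$ locally trivial. Over
a small Stein open set $U\subseteq M$, a trivialization turns a local
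universal module into a module on $U\times X_B$. The obstruction to
extending it flatly to $U\times X_A$ lies in
$\HH^0(U,\calo b)\otimes I$. Two trivializations differ by
$\exp\theta$ with $\theta\in\HH^0(U,\Theta_M)\otimes\fm_B$, and such
an automorphism lifts to $A$. So the local obstructions glue to a
section $s\in\HH^0(M,\calo b)\otimes I$, natural in the extension.

If $\calm_A$ is locally trivial, then $s=0$. Conversely, if $s=0$, the
extended modules define morphisms $U\times\Spec A\to\calm_A$ that
induce the identity on $U$. As their source is flat over $A$, they are
local isomorphisms. Thus $s$ is the precise obstruction to local
triviality.

Given another morphism $A'\to B$, the small extension
$A\times_BA'\to A'$ has the same kernel as $A\to B$, and the same
obstruction if $\calm_{A'}$ is locally trivial. So local triviality
over $A$ and $A'$ implies it over $A\times_BA'$. By \cite{Sch}, the
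condition is prorepresented by a quotient of $\hat\calo_\Sigma$.

A locally trivial $\calm_B$ is glued from trivial pieces by a cocycle
$\exp\theta_{ij}$. In characteristic zero derivations preserve the
nilradical. So the $\theta_{ij}$ restrict to $M_{\rm red}$ and then
lift to $Y$, compatibly with brackets. The lifted cocycle defines a
deformation $Y_B$ with a morphism $Y_B\to\calm_B$ that is, locally on
$M$, the product of $Y\to M$ with $\Spec B$. Pull $\cale$ back to
$Y_B\times_BX_B$. By (\ref{yoneda})(1), $B$ is an
$\calo_{\Sigma^Q}$-algebra. The prorepresenting ring is therefore of
the form $\hat\calo_{\Sigma^Q}/\fa$.

Suppose that $A$ too is an $\calo_{\Sigma^Q}$-algebra. In a local
trivialization, the point $y_B$ of (\ref{yoneda})(2) lifts to an
$A$-point of $Y\times\Spec A$, because $Y$ is smooth. By naturality,
the obstruction of the module at $y_B$ is the value of $s$ at the
image of $y$, acting diagonally on $r$ copies. So (\ref{yoneda})(2)
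shows that $s\in N^Q\otimes I$.

Apply this to $A=\hat\calo_{\Sigma^Q}/(\fm\fa+\fm^\nu)$ and
$I=\fa/\fm\fa$, for $\nu$ large. The section $s$ vanishes modulo a
subspace $I'\subseteq I$ of dimension at most $e$. Then $\calm_{A/I'}$
is locally trivial, so $\fa$ maps to zero in $A/I'$ and $I'=I$. Thus
$\fa$ is generated by $e$ elements. Finally, the completion of $\calm$
at $y$ becomes flat after base change to $\hat\calo_{\Sigma^Q}/\fa$,
which gives the estimate.
\end{proof}

\end{document}
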